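\documentclass[10pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tabularx}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ac}[1]{\langle #1\rangle}
\newcommand{\pmap}[2]{[#1,#2]_\bullet}
\newcommand{\Si}{\Sigma^\infty}
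\newcommand{\Oi}{\Omega^\infty}
\newcommand{\pp}{\,\square\,}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\newenvironment{thm-intro}[1]
  {\renewcommand\thethmintro{#1}\thmintro}
  {\endthmintro}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\alph*), leftmargin=*, itemsep=0em}

\begin{document}

\title{Left-exact localizations,\\ tensor ideals,\\ and the Dold--Thom construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the accessible left-exact localizations of an arbitrary $\infty$-topos, topological or not.
They correspond to the tensor ideals of its Spanier--Whitehead categories that are generated by a set and stable under the single operation $A\mapsto\Omega\ZZ[A]$.
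We deduce that nilpotent and rational localizations are classified by ideals of sheaves of spectra, and that a chromatic tower of localizations lies between every $\infty$-topos and its hypercompletion.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\newpage

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The left-exact localizations of a category of presheaves of sets are classified by Grothendieck topologies~\cite{SGA4}.
For $\infty$-topoi, topologies classify only two extreme kinds of localizations: the topological ones~\cite{HTT} and the hypercomplete ones~\cite{TV,ABFJ2}.
Between them lie the {\em cotopological} localizations, which invert only $\infty$-connected maps and which homotopy sheaves cannot detect.
For example, all the stages of the Goodwillie tower have the same Grothendieck topology.
Dheer has recently proved that every $\infty$-topos has a site~\cite{Dheer}, but his construction changes the underlying category, and it does not describe the localizations of a given topos.

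Anel and Leena Subramaniam~\cite{ALS}, and Anel, Biedermann, Finster and Joyal~\cite{ABFJ1}, have shown how to {\em generate} a left-exact localization: one inverts all the base changes of all the iterated diagonals of the generators.
The resulting classes of maps are called {\em congruences}.
In \cite{ABFJ3}, congruences are compared with the ideals of a commutative ring, and they are given a product whose powers recover Goodwillie calculus.

We shall see that congruences really are ideals, in a stable monoidal category.
Let $\cE$ be an $\infty$-topos.
An {\em ideal} $\cI$ of $\cE$ consists of a class of pointed objects in each slice of $\cE$, stable under colimits, satisfying 2-out-of-3 for cofiber sequences, and stable under base change and its left adjoint.
This is a family of thick tensor ideals in the Spanier--Whitehead categories of the slices (Remark~\ref{rem:SW}).
No stability under fibers, loops or diagonals is asked.
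Let $\ZZ[A]=\Oi(H\ZZ\otimes\Si A)$ be the Dold--Thom construction on a pointed object $A$.
We call $\cI$ a {\em Dold--Thom ideal} if it is stable under $A\mapsto\Omega\ZZ[A]$.
For a congruence $\cK$, let $\cI(\cK)$ consist of the pointed objects whose suspension is killed by $\cK$.
Our main result is the following.

\begin{thm-intro}{\ref{thm:main}}[Classification of left-exact localizations]
For any $\infty$-topos $\cE$, the map $\cK\mapsto\cI(\cK)$ is an isomorphism from the poset of congruences to the poset of Dold--Thom ideals.
The accessible left-exact localizations correspond to the Dold--Thom ideals generated by a set, and the product of congruences corresponds to the smash product of ideals.
\end{thm-intro}

Injectivity is a stable Whitehead theorem, which needs no hypercompleteness (Proposition~\ref{prop:Whitehead}).
Surjectivity rests on a criterion in which one abelian group object replaces the infinite sequence of diagonals of \cite{ALS}.
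Its model is the theorem of Bousfield~\cite{Bousfield} and Dror Farjoun--Smith~\cite{DFS} that the nullification of spaces at a suspension preserves fibrations up to Eilenberg--Mac Lane spaces.

\begin{thm-intro}{\ref{thm:criterion}}[Abelian criterion]
Let $W$ be a pointed object of an $\infty$-topos.
The nullification at $\Sigma W$ is left-exact if and only if it kills $\ZZ[W]$.
\end{thm-intro}

In the cotopological case, the Dold--Thom condition concerns only mod $p$ homology (Theorem~\ref{thm:mod-p}).
It is then often empty, for instance in the étale topos of a scheme of finite type over $\ZZ$.
Our first applications are two cases where the classification reduces to sheaves of spectra, with no condition at all.

\begin{thm-intro}{\ref{thm:nilpotent}}[Nilpotent localizations]
Let $\cN$ be a nilpotent congruence.
The congruences contained in $\cN$ are in bijection with the ideals of sheaves of spectra killed by $\cN$.
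\end{thm-intro}

This classifies all the left-exact localizations of the topos of $n$-excisive functors.
Theorem~\ref{thm:rational} is the analogous result in characteristic zero, without nilpotence.
For the topos classifying an $\infty$-connective spectrum, it gives a complete list, indexed by the upper sets of Young's lattice.
Finally, finite complexes act on ideals, and this produces canonical localizations of every topos.

\begin{thm-intro}{\ref{thm:chromatic}}[Chromatic tower]
Let $V$ be the suspension of a finite complex of type $n\geq1$ at a prime $p$.
In any $\infty$-topos, the $\infty$-connected maps with $V$-acyclic fibers are the maps inverted by an accessible left-exact localization, which depends only on $p$ and $n$.
\end{thm-intro}

The stages of this tower are all distinct for the sheaves on the Hilbert cube.
We do not claim to list the ideals of a general topos.
We end with two examples showing that the main theorem cannot be simplified in the obvious ways: the Dold--Thom condition cannot be dropped, and the Spanier--Whitehead category cannot be replaced by that of spectra.

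\section{Suspensions in a topos}

\paragraph{Vocabulary conventions}
From now on, {\em category} and {\em topos} stand for $\infty$-category and $\infty$-topos~\cite{HTT}, $\cS$ is the category of spaces, and $\cE$ is a topos.
A {\em localization} $q:\cE\to\cF$ is always accessible and left-exact.
A {\em cover} is an effective epimorphism, and $\Delta f$ is the diagonal of a map $f$.

For $B$ in $\cE$, we write $\cE_B^\bullet$ and $\Sp_B$ for the categories of pointed objects and of spectra in the slice over $B$, and $0$ for their zero objects.
A map $u:B'\to B$ induces adjunctions $u_!\dashv u^*$ between these categories, which satisfy the base change and projection formulas.
For $f:X\to B$, we write $Sf\in\cE_B^\bullet$ for the fiberwise unreduced suspension $B\amalg_XB$, that is, the cofiber of $X_+\to S^0$ in $\cE_B^\bullet$.
The join is denoted by $\star$, the pushout-product by $\square$, and the internal hom of pointed objects by $\pmap--$.
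We put $Q=\Oi\Si$ and $R[A]=\Oi(HR\otimes\Si A)$.
The reduced homology sheaves of $A$ are $H_n(A)=\pi_n\ZZ[A]$.

\subsection{Acyclic classes and congruences}

An {\em acyclic class} is a class of maps containing the isomorphisms and stable under composition, base change, and colimits in the arrow category~\cite{ABFJ1}.
Such a class is stable under cobase change, transfinite composition and right cancellation (if it contains $f$ and $gf$, it contains $g$).
It is also {\em local}: it contains a map as soon as it contains its base change along a cover.
We write $\ac G$ for the acyclic class generated by a class of maps $G$.
A {\em congruence} is an acyclic class stable under diagonals. This is equivalent to the definition in \cite{ABFJ1}.

\begin{thm}[{\cite[3.3 and 3.4]{ALS}, \cite{ABFJ1}}]
\label{thm:ALS}
Let $G$ be a set of maps in $\cE$.
\begin{enumerate}
\item $\ac G$ is the left class of a modality. It is the saturated class generated by the base changes of the maps in $G$.
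\item If $G$ is stable under diagonals, or consists of monomorphisms, then $\ac G$ is the class of maps inverted by a localization. Every localization is obtained in this way.
\end{enumerate}
\end{thm}

The congruences of (b) are said to be {\em of small generation}.
We shall use two consequences of the theorem without comment.
First, any set of maps in a congruence lies in a subcongruence of small generation.
Second, if $G$ is a class whose iterated diagonals lie in $\ac G$, then $\ac G$ is a congruence, being a directed union of congruences of small generation.

We write $\cH$ for the congruence of $\infty$-connected maps, that is, of the maps all of whose iterated diagonals are covers.
It is of small generation~\cite[6.5.2.8]{HTT}, and it contains every congruence made of covers.
The {\em product} $\cK\cdot\cK'$ of two congruences is the acyclic class generated by the maps $f\pp f'$ with $f\in\cK$ and $f'\in\cK'$.
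It is a congruence~\cite{ABFJ3}.

\subsection{Finitary constructions}

For a compactly generated category $\cD$, with subcategory of compact objects $\cD^\omega$, let $\cD(\cE)$ be the category of left-exact functors $(\cD^\omega)^{op}\to\cE$.
When $\cD$ is the category of pointed spaces, of spectra, or of $k$-connective spectra, we get the corresponding objects of $\cE$.
A functor is {\em finitary} if it preserves filtered colimits.
The following lemma is standard.

\begin{lemma}[Transfer]
A finitary functor $\Phi:\cD\to\cD'$ between compactly generated categories induces functors $\cD(\cE)\to\cD'(\cE)$.
They are compatible with composition, with natural transformations, and with cocontinuous left-exact functors $\cE\to\cF$.
In a presheaf topos, they are computed pointwise.
\end{lemma}
\begin{proof}
The finitary functors $\cD\to\cS$ form the topos of presheaves on $(\cD^\omega)^{op}$.
By \cite[6.1.5.2]{HTT}, $\cD(\cE)$ is the category of cocontinuous left-exact functors from this topos to $\cE$.
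Precomposition with $\Phi$ is cocontinuous and left-exact, which gives the induced functors.
The last claim is the compatibility with evaluation functors.
\end{proof}

In particular $\Si$, $\Oi$, $Q$, $R[-]$ and $\pi_n$ commute with base change and with localizations.
If $\cE$ is a localization of a presheaf topos $\cP$, then $\cD(\cP)\to\cD(\cE)$ preserves colimits and finite limits, and every diagram lifts along its right adjoint.
Therefore, a natural map between constructions made of finitary functors, colimits and finite limits is invertible in $\cE$ if it is so in $\cS$.
We shall call this argument {\em transfer}.

\begin{lemma}[Rational Moore objects]
\label{lem:Moore}
There is a cocontinuous functor $M$ from the 2-connective rational spectra of $\cE$ to its pointed objects, commuting with base change and localizations, with natural isomorphisms
\[
\Si M(N)=N\qquad\text{and}\qquad M(\Sigma^2H\QQ\otimes\Si A)=S^2_\QQ\wedge A.
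\]
\end{lemma}
\begin{proof}
By transfer, we can assume $\cE=\cS$.
Let $M(N)$ be the simply connected rational space whose Quillen model~\cite{Quillen} is the free Lie algebra on $\Sigma^{-1}N$.
This functor is cocontinuous and sends $\Sigma^2H\QQ$ to $S^2_\QQ$.
The two formulas compare cocontinuous functors, which are determined by their values on $\Sigma^2H\QQ$ and on $S^0$ respectively.
\end{proof}

\subsection{Nullification}

For an object $T$, we write $\ac T$ for $\ac{T\to1}$.
An object $Y$ is {\em $T$-null} if $Y\to Y^T$ is invertible.
The reflection $P_T$ onto $T$-null objects preserves finite products.
An object $X$ is {\em $T$-acyclic} if $P_TX=1$, that is, if $X\to1$ is in $\ac T$.
A map is in $\ac T$ if and only if it is $T$-acyclic in the slice over its codomain.
For spaces, the next lemma is found in \cite{Bousfield,Farjoun}; for (b), see also \cite{CORS,ABFJ3}.

\begin{lemma}
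\label{lem:null}
Let $T$, $V$ and $X$ be pointed objects.
\begin{enumerate}
\item $V\wedge T$ is $T$-acyclic.
\item If $X$ is connected, it is $\Sigma T$-acyclic if and only if $\Omega X$ is $T$-acyclic.
\item If $X$ is connected and $T$-acyclic, then $V\wedge X$ is $(V\wedge T)$-acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent (a)
The map $V\wedge T\to V\wedge1=1$ is a colimit of identities and of base changes of $T\to1$.

\smallskip
\noindent (b)
If $Y$ is pointed and $T$-null, then $\pmap TY=1$, since this is the fiber of the evaluation $Y^T\to Y$.
The converse holds if $Y$ is connected, and also if $Y$ is a group, because then $Y^T=Y\times\pmap TY$.
Hence a pointed connected object $Y$ is $\Sigma T$-null if and only if $\Omega Y$ is $T$-null.
Since $P_T$ preserves products, it reflects groups onto $T$-null groups.
By the equivalence between groups and pointed connected objects, $X\to BP_T\Omega X$ is then the reflection of $X$ onto pointed connected $\Sigma T$-null objects.
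The object $P_{\Sigma T}X$ is connected, because all the maps in $\ac{\Sigma T}$ are.
Thus $P_{\Sigma T}X=BP_T\Omega X$.

\smallskip
\noindent (c)
Let $Y=P_{V\wedge T}(V\wedge X)$, and let $Z$ be the component of the base point in $\pmap VY$.
The object $\pmap TZ$ is a pointed subobject of $\pmap{V\wedge T}Y=1$, so $Z$ is $T$-null.
The adjoint of the unit $V\wedge X\to Y$ factors through a pointed map $X\to Z$, which is zero since $X$ is $T$-acyclic.
So the unit is zero and $Y=1$.
\end{proof}

\begin{lemma}
\label{lem:loops}
Let $\cL$ be an acyclic class.
The connective spectra $N$ such that $\Oi N\to1$ is in $\cL$ are stable under colimits and extensions.
In particular, they are stable under tensor product with a constant connective spectrum.
\end{lemma}
\begin{proof}
On connective spectra, $\Oi$ sends finite sums to products, and it preserves sifted colimits by transfer.
This gives the stability under colimits.
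For an extension $N'\to N\to N''$ of connective spectra, the map $\Oi N\to\Oi N''$ is a cover, and its base change along itself is a base change of $\Oi N'\to1$.
We conclude by locality and composition.
\end{proof}

\begin{lemma}[Freudenthal]
\label{lem:Freudenthal}
For any pointed object $C$, there is a map $\Sigma C\to Q\Sigma C$ in $\ac{\Sigma C\wedge C}$.
If $C$ is connected, this map is in $\ac{\Sigma^2C}$.
\end{lemma}
\begin{proof}
For a pointed connected space $T$, the space $QT$ is naturally the colimit of the powers $T^k$ over the category of finite sets and injections~\cite{Schlichtkrull}.
By transfer, the same holds for $T=\Sigma C$ in $\cE$.
Let $F_k$ be the colimit over the sets of cardinality at most $k$.
Then $F_1=T$, and $F_{k-1}\to F_k$ is a cobase change of the quotient of $(1\to T)^{\square k}$ by the symmetric group.
Since $1\to\Sigma C$ is a cobase change of $C\to1$, the map $(1\to T)^{\square k}$ is a cobase change of
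\[
C^{\star k}=(\Sigma C\wedge C)\wedge(\Sigma C)^{\wedge(k-2)}\longrightarrow1\qquad(k\geq2).
\]
This map is in $\ac{\Sigma C\wedge C}$ by Lemma~\ref{lem:null}(a), hence so is $F_1\to\colim F_k$.
If $C$ is connected, it is $S^1$-acyclic, so $\Sigma C\wedge C$ is $\Sigma^2C$-acyclic by Lemma~\ref{lem:null}(c).
\end{proof}

\subsection{Negligible objects}

A pointed object $A$ is {\em negligible} if $\Sigma^mA=0$ for some $m$.

\begin{prop}
\label{prop:negligible}
If $A$ is negligible, then $A$ is connected and $\Sigma A=0$.
\end{prop}
\begin{proof}
We have $\Si A=0$, and $\pi_0A$ embeds in $H_0(A)=0$. So $A$ is connected.
If $C$ is connected and $\Sigma^2C=0$, the class $\ac{\Sigma^2C}$ consists of isomorphisms, and Lemma~\ref{lem:Freudenthal} gives $\Sigma C=Q\Sigma C=0$.
We conclude by descending induction on $m$.
\end{proof}

\begin{prop}[Stable Whitehead theorem]
\label{prop:Whitehead}
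A map $f:X\to B$ is invertible if and only if $Sf$ and $S\Delta f$ are negligible.
\end{prop}
\begin{proof}
The condition is clearly necessary. Let us assume it.
By transfer, the image of a map $g$ is the equalizer of the two poles in $\pi_0(Sg)$.
Since negligible objects are connected, $f$ and $\Delta f$ are covers.
Let $A=X\times_BX\in\cE_X^\bullet$, pointed by the diagonal.
The map $\Omega A\to X$ is the base change of $\Delta f$ along itself, so $\Omega A$ is negligible and $\Sigma\Omega A=0$.
But $\Omega A$ is a retract of $\Omega\Sigma\Omega A$, so $\Omega A=0$.
By locality, $\Delta f$ is invertible.
Thus $f$ is both a monomorphism and a cover.
\end{proof}

\section{Classification of left-exact localizations}

\subsection{Ideals}

\begin{defi}[Ideal]
\label{defi:ideal}
An {\em ideal} $\cI$ of $\cE$ is a family of replete full subcategories $\cI_B\subset\cE_B^\bullet$, for $B$ in $\cE$, such that
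\begin{enumerate}[label=(\roman*)]
\item each $\cI_B$ is stable under small colimits,
\item if two terms of a cofiber sequence $A'\to A\to A''$ are in $\cI_B$, so is the third,
\item the family is stable under $u^*$ and $u_!$, for every map $u$.
\end{enumerate}
It is a {\em Dold--Thom ideal} if moreover
\begin{enumerate}[label=(\roman*), start=4]
\item $\Omega\ZZ[A]\in\cI_B$ whenever $A\in\cI_B$.
\end{enumerate}
A map $f$ of $\cE$ is {\em $\cI$-acyclic} if $Sf\in\cI$.
The {\em smash product} $\cI\wedge\cI'$ is the ideal generated by the objects $A\wedge A'$ with $A\in\cI_B$ and $A'\in\cI'_B$.
\end{defi}

\begin{lemma}
\label{lem:ideal}
Let $\cI$ be an ideal and $A\in\cE_B^\bullet$.
\begin{enumerate}
\item $\cI_B$ is stable under retracts and under smash product with any object.
\item The $\cI$-acyclic maps form an acyclic class. The map $A\to B$ is $\cI$-acyclic if and only if $A\in\cI$.
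If a map of $\cE_B^\bullet$ is $\cI$-acyclic, its cofiber is in $\cI$.
\item Let $u:B'\to B$ be a cover or an $\cI$-acyclic map. If $u^*A\in\cI$, then $A\in\cI$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent (a)
Retracts are colimits.
If $V$ is a pointed object, with projection $u:V\to B$, then $A\wedge V$ is the cofiber of a map $A\to A\wedge V_+=u_!u^*A$.

\smallskip
\noindent (b)
The construction $S$ commutes with base change.
For $g:X\to Y$ and $v:Y\to B$, the object $v_!Sg$ is the cofiber of $X_+\to Y_+$ in $\cE_B^\bullet$.
We get a cofiber sequence $v_!Sg\to S(vg)\to Sv$, which gives the stability under composition.
If $f$ is the colimit of maps $f_i$ with codomains $v_i:B_i\to B$, the same description gives $Sf=\colim(v_i)_!Sf_i$.
If $g$ is a pointed map over $B$, its cofiber is $v_!Sg$.
Finally, $S(A\to B)=\Sigma A$, which is in $\cI$ if and only if $A$ is, by (ii).

\smallskip
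\noindent (c)
If $u$ is a cover, with \v Cech nerve $u_n:B_n\to B$, then $A=\colim(u_n)_!u_n^*A$.
If $u$ is $\cI$-acyclic, we use the cofiber sequence $u_!u^*A\to A\to A\wedge Su$.
\end{proof}

\begin{rem}[Spanier--Whitehead categories]
\label{rem:SW}
The Spanier--Whitehead category over $B$ is the colimit of the sequence $\cE_B^\bullet\xrightarrow\Sigma\cE_B^\bullet\xrightarrow\Sigma\cdots$ in large categories.
It is stable and symmetric monoidal.
By (ii) and Lemma~\ref{lem:ideal}(a), $\cI_B$ is the inverse image of a unique thick tensor ideal of this category.
So an ideal is the same thing as a family of thick tensor ideals stable under $u^*$, $u_!$, and arbitrary wedges of pointed objects.
The category $\Sp_B$ is the colimit of the same sequence in {\em presentable} categories.
We shall see in \ref{ex:spectra} that the difference matters.
\end{rem}

\subsection{The ideal of a congruence}

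For a congruence $\cK$, we put
\[
\cI(\cK)_B=\{A\in\cE_B^\bullet\ |\ \Sigma A\to B\text{ is in }\cK\}.
\]

\begin{prop}
\label{prop:injective}
Let $\cK$ be a congruence.
\begin{enumerate}
\item $\cI(\cK)$ is a Dold--Thom ideal.
\item A map $f$ is in $\cK$ if and only if $f$ and $\Delta f$ are $\cI(\cK)$-acyclic.
\item If $\cK=\ac G$ for a class of maps $G$, then $\cI(\cK)$ is the ideal generated by the $Sg$ for $g\in G$.
\end{enumerate}
\end{prop}
\begin{proof}
Each instance of (a) and (b) involves only a set of maps of $\cK$.
So we can assume that $\cK$ is the class inverted by a localization $q$.
By Proposition~\ref{prop:negligible}, the three conditions $A\in\cI(\cK)$, $\Sigma qA=0$, and ``$qA$ is negligible'' are equivalent.

\smallskip
\noindent (a)
The second condition is stable under colimits, $u^*$ and $u_!$.
The third has the 2-out-of-3 property, by rotation of cofiber sequences.
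It also implies that $q\Omega\ZZ[A]=\Omega\ZZ[qA]=0$.

\smallskip
\noindent (b)
This is Proposition~\ref{prop:Whitehead} for the map $qf$.

\smallskip
\noindent (c)
Let $\cI$ be the ideal generated by the $Sg$. We have $\cI\subset\cI(\cK)$ by (b).
By Lemma~\ref{lem:ideal}(b), all the maps in $\ac G$ are $\cI$-acyclic.
For $A\in\cI(\cK)_B$, this applies to $\Sigma A\to B$ and shows that $A\in\cI$.
\end{proof}

\subsection{An abelian criterion for left-exactness}

\begin{thm}[Abelian criterion]
\label{thm:criterion}
The following conditions on a pointed object $W$ are equivalent:
\begin{enumerate}
\item $\ac{\Sigma W}$ is a congruence, that is, the nullification at $\Sigma W$ is left-exact;
\item $\ZZ[W]$ is $\Sigma W$-acyclic;
\item $\Sigma W$ is $\Sigma^2W$-acyclic.
\end{enumerate}
\end{thm}

We shall say that such an object $W$ is {\em lex}.
The equivalence of (a) and (c) is essentially known~\cite{CR,ABFJ3}; the point is (b).

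\begin{proof}
\noindent (a) $\Rightarrow$ (b)
The localization kills $\Sigma W$, hence $\Si W$, hence $\ZZ[W]$.

\smallskip
\noindent (b) $\Rightarrow$ (c)
A $\Sigma W$-acyclic object is connected. So $H_0(W)=0$ and $W$ is connected.
Put $T=\Sigma^2W$, and let $\cU$ be the class of connective spectra $N$ such that $\Oi N$ is $T$-acyclic.
By Lemma~\ref{lem:Freudenthal}, there are maps
\[
\Sigma W\to Q\Sigma W\qquad\text{and}\qquad T\to QT
\]
in $\ac T$.
By the second one and right cancellation, $\Si T\in\cU$.
By the first one, it is enough to prove that $\Si\Sigma W\in\cU$.
Let $\mathbb S$ be the sphere spectrum. We have an extension of connective spectra
\[
(\Sigma^{-1}\tau_{\geq1}\mathbb S)\otimes\Si T\longrightarrow\Si\Sigma W\longrightarrow H\ZZ\otimes\Si\Sigma W.
\]
The left term is in $\cU$ by Lemma~\ref{lem:loops}.
The object $\ZZ[\Sigma W]$ is connected, and its loop object $\ZZ[W]$ is $\Sigma W$-acyclic.
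So the right term is in $\cU$ by Lemma~\ref{lem:null}(b).
The middle term is then in $\cU$ by Lemma~\ref{lem:loops}.

\smallskip
\noindent (c) $\Rightarrow$ (a)
Let $f:X\to B$ be in $\ac{\Sigma W}$, hence in $\ac{\Sigma^2W}$.
It is a connected map, so $\Delta f$ is a cover.
The object $A=X\times_BX$ of $\cE_X^\bullet$ is connected and $\Sigma^2W$-acyclic.
By Lemma~\ref{lem:null}(b), the map $\Omega A\to X$ is in $\ac{\Sigma W}$.
It is the base change of $\Delta f$ along itself, so $\Delta f\in\ac{\Sigma W}$ by locality.
\end{proof}

\begin{lemma}
\label{lem:enough-lex}
Let $\cI$ be a Dold--Thom ideal all of whose objects are connected.
Then every $A\in\cI_B$ is a retract of an object $W\in\cI_B$ which is lex in the slice over $B$.
\end{lemma}
\begin{proof}
Put $A_0=A$, $A_{i+1}=\Omega\ZZ[A_i]$ and $W=\bigvee_iA_i$. All these objects are in $\cI_B$.
The object $\ZZ[A_i]$ is connected because $A_i$ is.
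Its loop object is a retract of $W$, hence is $W$-acyclic.
So $\ZZ[A_i]$ is $\Sigma W$-acyclic by Lemma~\ref{lem:null}(b).
By Lemma~\ref{lem:loops}, so is $\ZZ[W]=\Oi\bigoplus_iH\ZZ\otimes\Si A_i$.
\end{proof}

\begin{lemma}
\label{lem:lex-generators}
Let $(W_\alpha\in\cE_{B_\alpha}^\bullet)$ be a class of lex objects.
The acyclic class generated by the maps $\Sigma W_\alpha\to B_\alpha$ is a congruence, and its ideal is generated by the $W_\alpha$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:criterion} in the slice over $B_\alpha$, the iterated diagonals of $\Sigma W_\alpha\to B_\alpha$ lie in the acyclic class generated by this map.
So we get a congruence. Its ideal is given by Proposition~\ref{prop:injective}(c).
\end{proof}

\subsection{The classification theorem}

The two previous lemmas deal with the ideals made of connected objects.
The next two reduce the general case to this one, by extracting a Grothendieck topology from the ideal.

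\begin{lemma}
\label{lem:descend}
Let $\cI$ be a Dold--Thom ideal and $q:\cE\to\cF$ a localization which inverts only $\cI$-acyclic maps.
There is a Dold--Thom ideal $\cI'$ of $\cF$ such that $A\in\cI$ if and only if $qA\in\cI'$.
\end{lemma}
\begin{proof}
Let $\iota$ be the right adjoint of $q$, and let $\cI'$ consist of the $A'$ such that $\iota A'\in\cI$.
Take $A\in\cE_B^\bullet$, and let $\eta:B\to\iota qB$ be the unit.
The maps $\eta$ and $A\to\eta^*\iota qA$ are inverted by $q$, hence are $\cI$-acyclic.
By Lemma~\ref{lem:ideal}(b) and (c),
\[
A\in\cI\quad\Longleftrightarrow\quad\eta^*\iota qA\in\cI\quad\Longleftrightarrow\quad\iota qA\in\cI\quad\Longleftrightarrow\quad qA\in\cI'.
\]
Every diagram in $\cF$ is the image of a diagram in $\cE$, and $q$ commutes with all the operations in Definition~\ref{defi:ideal}.
So $\cI'$ inherits (i)--(iv) from $\cI$.
\end{proof}

\begin{lemma}
\label{lem:connected}
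Let $\cI$ be a Dold--Thom ideal such that every $\cI$-acyclic monomorphism is invertible.
Then all the objects of $\cI$ are connected.
\end{lemma}
\begin{proof}
Let $A\in\cI$. After a base change, it is enough to show that any point $a:1\to A$ is equal to the base point in $\pi_0A$.
Let $U\subset1$ be the equalizer of these two points of $\pi_0A$, and put $R=S(U\to1)=U\star S^0$.
We shall prove that $R\in\cI$. Then $U\to1$ is $\cI$-acyclic, hence invertible.

We view $a$ as a pointed map $S^0\to A$.
Let $C$ be the cofiber of $a\wedge R:R\to A\wedge R$, and let $A'$ be the cofiber of the composite
\[
\varphi:A\wedge R\longrightarrow C\xrightarrow{\ a\wedge C\ }A\wedge C.
\]
The source and the target of $\varphi$ are in $\cI$. Hence so are $A'$ and $Y=\Omega\ZZ[A']$.

We claim that the kernel of $H_0(\varphi)$ is $H_0(R)$, that $H_0(R)=U\star\ZZ$, and that the canonical map $S^0\wedge R\to R\wedge R$ is invertible.
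By transfer, we can check this for spaces.
If $U=1$, then $R=C=0$ and there is nothing to prove.
If $U=\emptyset$, then $R=S^0$, and $a$ belongs to a basis of the free abelian group $F=H_0(A)$.
The map $H_0(\varphi):F\to F\otimes F/\ZZ a$ sends $x$ to $a\otimes\bar x$, so its kernel is $\ZZ a$. This proves the claim.

The homology exact sequence of $\varphi$ now gives a sequence of pointed covers
\[
Y\longrightarrow\pi_0Y=H_1(A')\longrightarrow H_0(R)=U\star\ZZ\longrightarrow U\star S^0=R,
\]
the last one being induced by a pointed surjection $\ZZ\to S^0$.
So, after base change along a cover, the canonical map $S^0\to R$ factors through $Y$.
Smashing with $R$, we get maps $R\to Y\wedge R\to R\wedge R$ whose composite is invertible.
Thus $R$ is locally a retract of $Y\wedge R\in\cI$, and $R\in\cI$ by Lemma~\ref{lem:ideal}(a) and (c).
\end{proof}

\begin{thm}[Classification of left-exact localizations]
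\label{thm:main}
Let $\cE$ be a topos.
\begin{enumerate}
\item The map $\cK\mapsto\cI(\cK)$ is an isomorphism from the poset of congruences to the poset of Dold--Thom ideals.
Its inverse sends $\cI$ to the class of maps $f$ such that $f$ and $\Delta f$ are $\cI$-acyclic.
\item $\cK$ is the class of maps inverted by an accessible left-exact localization if and only if $\cI(\cK)$ is generated, as an ideal, by a set of objects.
\item $\cI(\cK\cdot\cK')=\cI(\cK)\wedge\cI(\cK')$.
\end{enumerate}
\end{thm}
\begin{proof}
\noindent (a)
By Proposition~\ref{prop:injective}, the map is an embedding of posets with the stated left inverse.
Let us show that any Dold--Thom ideal $\cI$ is in its image.
The $\cI$-acyclic monomorphisms with codomain in a fixed small dense subcategory form a set, and every $\cI$-acyclic monomorphism is a colimit of those.
By Theorem~\ref{thm:ALS}(b), the acyclic class they generate is the class inverted by a localization $q:\cE\to\cF$.
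It consists of $\cI$-acyclic maps, so Lemma~\ref{lem:descend} gives a Dold--Thom ideal $\cI'$ of $\cF$.

If $m$ is an $\cI'$-acyclic monomorphism, its image under the right adjoint of $q$ is an $\cI$-acyclic monomorphism.
This image is inverted by $q$, so $m$ is invertible.
By Lemma~\ref{lem:connected}, the objects of $\cI'$ are connected.
By Lemma~\ref{lem:enough-lex}, $\cI'$ is generated by lex objects.
By Lemma~\ref{lem:lex-generators}, $\cI'=\cI(\cK')$ for a congruence $\cK'$ of $\cF$.
Then $q^{-1}\cK'$ is a congruence of $\cE$ whose ideal is $\cI$.

\smallskip
\noindent (b)
If $\cK=\ac G$ for a set $G$, we apply Proposition~\ref{prop:injective}(c).
Conversely, a set of generators of $\cI(\cK)$ lies in $\cI(\cK_0)$ for some $\cK_0\subset\cK$ of small generation.
Then $\cI(\cK_0)=\cI(\cK)$, and $\cK_0=\cK$ by (a).

\smallskip
\noindent (c)
By Proposition~\ref{prop:injective}(c), the left side is generated by the objects $S(f\pp f')=p_1^*Sf\wedge p_2^*Sf'$ for $f\in\cK$ and $f'\in\cK'$, where $p_1$ and $p_2$ are the projections.
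These objects belong to the right side.
Conversely, let $A\in\cI(\cK)_B$ and $A'\in\cI(\cK')_B$, and take for $f$ and $f'$ the maps $\Sigma A\to B$ and $\Sigma A'\to B$.
The restriction of $S(f\pp f')$ to the diagonal of $B$ is $\Sigma^4A\wedge A'$. So $A\wedge A'$ belongs to the left side.
\end{proof}

\begin{cor}[Generation of left-exact localizations]
The ideal of the left-exact localization generated by a set of maps $G$ is the smallest Dold--Thom ideal containing $Sg$ and $S\Delta g$ for all $g\in G$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}(a), a congruence contains $G$ if and only if its ideal contains these objects.
\end{proof}

\subsection{Comparison with spectra}

A {\em spectral ideal} is a family of localizing subcategories $\cJ_B\subset\Sp_B$ stable under $u^*$ and $u_!$.
As in Lemma~\ref{lem:ideal}(a), each $\cJ_B$ is a tensor ideal.
For a congruence $\cK$, we put
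\[
\cJ(\cK)_B=\{N\in\Sp_B\ |\ \Oi\Sigma^nN\to B\text{ is in }\cK\text{ for all }n\in\ZZ\}.
\]
If $\cK$ is the class inverted by a localization $q$, this is the kernel of $q$ on spectra.
It follows that $\cJ(\cK)$ is always a spectral ideal containing $\Si\cI(\cK)$.
It is generated by these objects, because of the formula
\begin{equation}
\tag{$\ast$}\label{eqn:presentation}
N=\colim_n\Sigma^{-n}\Si\Oi\Sigma^nN.
\end{equation}
For example, $\cJ(\cH)$ consists of the $\infty$-connective spectra.
In particular, the objects of $\cI(\cH)$ have no homology sheaves and are connected.

\begin{thm}[The Dold--Thom condition]
\label{thm:mod-p}
The following conditions on an ideal $\cI\subset\cI(\cH)$ are equivalent:
\begin{enumerate}
\item $\cI$ is a Dold--Thom ideal;
\item for every $B$, the closure of $\Si\cI_B$ under colimits and extensions is stable under desuspension;
\item $\Omega^2\FF_p[A]\in\cI$ for every $A\in\cI$ and every prime $p$.
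\end{enumerate}
\end{thm}
\begin{proof}
\noindent (a) $\Rightarrow$ (b), (c)
We have $\cI=\cI(\cK)$ with $\cK\subset\cH$.
Condition (c) holds because $\Oi$ sends $\cJ(\cK)$ into $\cI(\cK)$.
Any $N\in\cJ(\cK)_B$ is connective.
By transfer, it is the colimit of its resolution $(\Si\Oi)^{\bullet+1}N$, whose terms are in $\Si\cI_B$.
So the closure in (b) is $\cJ(\cK)_B$.

\smallskip
For the converses, let $\cU$ be the class of connective spectra $N\in\Sp_B$ such that $\Oi N\in\cI$.
It is stable under colimits and extensions by Lemma~\ref{lem:loops}.
It contains $\Si\Sigma C$ for all $C\in\cI_B$, since the map of Lemma~\ref{lem:Freudenthal} is then $\cI$-acyclic.
Given $A\in\cI_B$, we must show that $\Sigma^{-1}H\ZZ\otimes\Si A\in\cU$.

\smallskip
\noindent (b) $\Rightarrow$ (a)
The class $\cU$ contains the suspension of the closure of $\Si\cI_B$.
By (b), it contains $\Sigma^{-1}\Si A$, and we can tensor with $H\ZZ$.

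\smallskip
\noindent (c) $\Rightarrow$ (a)
We use the extension of $\infty$-connective spectra
\[
\Sigma^{-2}H(\QQ/\ZZ)\otimes\Si A\longrightarrow\Sigma^{-1}H\ZZ\otimes\Si A\longrightarrow\Sigma^{-1}H\QQ\otimes\Si A.
\]
The left term is built by colimits and extensions from the $\Sigma^{-2}H\FF_p\otimes\Si A$, so it is in $\cU$ by (c).
Put $C=M(\Sigma^{-2}H\QQ\otimes\Si A)$.
By Lemma~\ref{lem:Moore}, $\Sigma^4C=S^2_\QQ\wedge A$, so $C\in\cI$.
The right term is $\Si\Sigma C$, so it is in $\cU$ too.
\end{proof}

\subsection{Topoi covered by their points}
\label{sec:points}

In several examples, the slices can be ignored.

\begin{lemma}
\label{lem:global}
Suppose that every object of $\cE$ is covered by its global points.
Then $\cI\mapsto\cI_1$ is a bijection from ideals to the classes of pointed objects of $\cE$ which satisfy (i) and (ii) and are stable under smash product with any object.
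Similarly, spectral ideals are in bijection with the localizing tensor ideals of $\Sp_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ideal}(c), $\cI_B$ must be the class of the $A$ such that $x^*A\in\cI_1$ for all $x:1\to B$.
Conversely, let us define $\cI_B$ by this formula.
Only the stability under $u_!$ needs a proof, and by base change we can assume $u:B\to1$.
Let $B_\bullet$ be the \v Cech nerve of the cover of $B$ by its points.
Then $u_!A$ is the colimit of the objects $\bigvee_xx^*A\wedge(B_{n,x})_+$, where $B_{n,x}$ is the fiber at $x$ of the first projection $B_n\to B_0$.
These objects are in $\cI_1$.
The proof for spectra is the same.
\end{proof}

Let $C$ be a small category with finite limits and a zero object.
We write $\cE_C$ for the localization of the presheaves on $C$ generated by the images of all the maps of $C$ (the atomic topology), and $y:C\to\cE_C$ for the canonical left-exact functor.
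This topos is non-trivial, since evaluation at the zero object inverts these images.
All the maps $y(f)$ are covers, hence are $\infty$-connected.
In particular, each $y(c)$ is covered by its base point and Lemma~\ref{lem:global} applies.

The generating monomorphisms are stable under base change along the maps of $C$.
Therefore a functor $\Theta:C\to\cD$ to a presentable category extends to a cocontinuous functor on $\cE_C$ if and only if it sends the \v Cech nerve of every map to a colimit diagram.
If $\cD$ is stable, $\Theta$ then extends to the spectra of $\cE_C$.
If moreover $\cD$ is presentably symmetric monoidal and $\Theta$ is symmetric monoidal for the product of $C$, so is this extension.

\section{Applications}

\subsection{Classification of nilpotent localizations}

A congruence $\cN$ is {\em nilpotent} if some power $\cN^m$ is the class of isomorphisms.
Then $\cN\subset\cH$.
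Indeed, the image $i$ of a map in $\cN$ is in $\cN$, and, being a monomorphism, it is a base change of $i^{\square m}$. So $\cN$ is made of covers.

\begin{thm}[Nilpotent localizations]
\label{thm:nilpotent}
Let $\cN$ be a nilpotent congruence.
The map $\cK\mapsto\cJ(\cK)$ is an isomorphism from the poset of congruences contained in $\cN$ to the poset of spectral ideals contained in $\cJ(\cN)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}(c), any smash product of at least $m$ objects of $\cI(\cN)_B$ is negligible.
For a spectral ideal $\cJ\subset\cJ(\cN)$, we consider the ideal
\[
\cI_\cJ=\{A\in\cI(\cN)\ |\ \Si A\in\cJ\}.
\]

We first prove that $\cI(\cK)=\cI_{\cJ(\cK)}$ for $\cK\subset\cN$.
One inclusion is clear.
Let $A\in\cI_{\cJ(\cK)}$, so that $Q\Sigma A\in\cI(\cK)$.
If $A\wedge A\in\cI(\cK)$, the map $\Sigma A\to Q\Sigma A$ of Lemma~\ref{lem:Freudenthal} is $\cI(\cK)$-acyclic, and $A\in\cI(\cK)$.
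We apply this to the powers $A^{\wedge2^j}$, which are negligible for large $j$.
A descending induction gives $A\in\cI(\cK)$.

Next, we prove that any spectral ideal $\cJ\subset\cJ(\cN)$ is stable under $\Si\Oi$.
For $N\in\cJ$, put $Y_n=\Oi\Sigma^nN\in\cI(\cN)$ and $G_n=\Si Y_n$.
Since $Y_{n+1}$ is connected, it is the bar construction of $Y_n$.
Its skeletal filtration has first stage $\Sigma Y_n$ and subquotients $(\Sigma Y_n)^{\wedge j}$.
By \eqref{eqn:presentation}, the cofiber of $\Sigma^{-n}G_n\to N$ then lies in the localizing subcategory generated by the $G_k^{\otimes j}$ with $j\geq2$.
We tensor with $r-1$ further factors, where $r\geq1$.
This shows that $G_{n_1}\otimes\dots\otimes G_{n_r}$ is in $\cJ$ as soon as all the longer products of the $G_k$ are.
The products of length at least $m$ vanish, so $G_n\in\cJ$ by descending induction on $r$.

Consequently, $\Oi$ sends $\cJ$ into $\cI_\cJ$.
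Applied to $\Sigma^{-1}H\ZZ\otimes\Si A$, this shows that $\cI_\cJ$ is a Dold--Thom ideal.
By Theorem~\ref{thm:main}, it is the ideal of a congruence $\cK\subset\cN$.
By \eqref{eqn:presentation}, $\cJ$ is generated by $\Si\cI_\cJ$, so $\cJ=\cJ(\cK)$.
The two maps $\cK\mapsto\cJ(\cK)$ and $\cJ\mapsto\cI_\cJ$ are increasing, which finishes the proof.
\end{proof}

\subsubsection{Example: excisive functors}

Let $D$ be a small category with finite colimits and a zero object, and let $\cE$ be the topos of $n$-excisive functors $D\to\cS$.
Let $\cN$ be the class of maps inverted by evaluation at $0$.
Then $\cN^{n+1}$ is the class of isomorphisms~\cite{ABFJ0,ABFJ3}.
For any $F$ in $\cE$, the map from the constant functor $F(0)$ to $F$ is in $\cN$, hence is a cover.
So Lemma~\ref{lem:global} applies, and the only subterminal objects are $\emptyset$ and $1$.
It follows that a congruence containing a non-invertible monomorphism contains all the maps.
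Any other congruence is made of covers, so it lies in $\cH$, which is $\cN$ because $\cS$ is hypercomplete.

By Theorem~\ref{thm:nilpotent}, {\em the proper congruences of $\cE$ are in bijection with the localizing tensor ideals of reduced $n$-excisive functors from $D$ to spectra}.
Here the tensor product is the $n$-excisive approximation of the pointwise one.
For $n=1$ and $D$ the finite pointed spaces, $\cE$ is the topos of parametrized spectra, and we get the localizing subcategories of spectra.
The corresponding localizations are the topoi of parametrized objects of \cite{Hoyois}.

\subsection{Classification of rational localizations}

Let $\cI_\tors$ be the ideal of the $A\in\cI(\cH)$ such that $H\QQ\otimes\Si A=0$.
The underlying space of a connected $H\FF_p$-module is rationally acyclic.
By transfer, $\Omega^2\FF_p[A]\in\cI_\tors$ for all $A\in\cI(\cH)$.
By Theorem~\ref{thm:mod-p}, every ideal between $\cI_\tors$ and $\cI(\cH)$ is then a Dold--Thom ideal.
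We write $\cH_\tors$ for the congruence with ideal $\cI_\tors$, and we call {\em rational} the congruences between $\cH_\tors$ and $\cH$.

\begin{thm}[Rational localizations]
\label{thm:rational}
In any topos, the map $\cK\mapsto H\QQ\otimes\Si\cI(\cK)$ is an isomorphism from the poset of rational congruences to the poset of spectral ideals made of $\infty$-connective rational spectra.
\end{thm}
\begin{proof}
Since $M$ commutes with hypercompletion, it sends $\infty$-connective rational spectra into $\cI(\cH)$.
Let $\cI$ be an ideal between $\cI_\tors$ and $\cI(\cH)$, and let $\cJ$ be the class of $\infty$-connective rational spectra $N$ such that $M(N)\in\cI$.
For $A\in\cI(\cH)$, the cofiber of
\[
\Sigma^2A\longrightarrow S^2_\QQ\wedge A=\Sigma^2M(H\QQ\otimes\Si A)
\]
is in $\cI_\tors$.
So $A\in\cI$ if and only if $H\QQ\otimes\Si A\in\cJ$.
Since $N=H\QQ\otimes\Si M(N)$, we have $\cJ=H\QQ\otimes\Si\cI$, and $\cJ$ determines $\cI$.
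The class $\cJ$ is localizing and stable under $u^*$, because $M$ is cocontinuous and commutes with base change.
It is stable under $u_!$, because $u_!N=H\QQ\otimes\Si u_!M(N)$.
Conversely, any spectral ideal $\cJ$ as in the statement is the image of the ideal $\{A\in\cI(\cH)\ |\ H\QQ\otimes\Si A\in\cJ\}$.
We conclude with Theorem~\ref{thm:main}.
\end{proof}

\subsubsection{Example: Young's lattice}
\label{ex:Young}

Let $C$ be the category of finite spectra, and let $\cE_C$ be as in \ref{sec:points}.
This topos classifies $\infty$-connective spectra.
If $E$ is the universal one, then $y(X)=\Oi(E\otimes X)$.
We claim that {\em the rational congruences of $\cE_C$ are in bijection with the upper sets of the poset of non-empty Young diagrams}.

Let $\cD$ be the category of symmetric sequences of rational spectra.
It is the free rational stable presentably symmetric monoidal category on one object $V$.
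So there is a cocontinuous symmetric monoidal functor $\Phi$ from $\cD$ to the rational spectra of $\cE_C$, with $\Phi(V)=H\QQ\otimes E$.
In the other direction, the functor $\Theta(X)=\Sym(V\otimes X)$ is symmetric monoidal.
It sends \v Cech nerves to colimit diagrams, because $\Sym$ preserves sifted colimits.
So it extends to the spectra of $\cE_C$.
By \eqref{eqn:presentation}, $\Theta(E)=\colim\Sigma^{-n}\Sym^{\geq1}(\Sigma^nV)=V$, hence $\Theta\Phi$ is the identity.

For a 2-connective spectrum $N$, the map $M(H\QQ\otimes N)\to\Oi(H\QQ\otimes N)$ adjoint to the isomorphism of Lemma~\ref{lem:Moore} induces a natural map of algebras
\[
\Sym(H\QQ\otimes N)\longrightarrow H\QQ\otimes\Si_+\Oi N.
\]
It is invertible in $\cS$, by the computation of the rational homology of Eilenberg--Mac Lane spaces, and in any topos by transfer.
Taking $N=E\otimes X$, we see that $\Phi\Theta$ is the identity on rational spectra.

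Thus $\Phi$ is an equivalence.
Every object of $\cD$ is a sum of shifts of the simple objects $S_\lambda V$, where $S_\lambda$ is the Schur functor of a Young diagram $\lambda$.
The $\infty$-connective objects are those in which the empty diagram does not occur.
By Pieri's rule, $S_\mu V$ is in the ideal generated by $S_\lambda V$ if and only if $\lambda\subset\mu$.
The claim follows from Theorem~\ref{thm:rational} and Lemma~\ref{lem:global}.
By Theorem~\ref{thm:main}(c), the rational Goodwillie tower is the chain of upper sets $\{\lambda:|\lambda|>n\}$.

\subsection{The chromatic tower of a topos}

Let $p$ be a prime and $n\geq1$.
We say that a finite pointed complex has {\em type $n$} at $p$ if its reduced homology is a finite $p$-group and $K(n)$ is the first Morava K-theory at $p$ which does not vanish on it.
We shall use two theorems of Hopkins and Smith~\cite{HS}.
The suspension spectrum of a complex of type $n$ generates a thick subcategory containing those of all the complexes of type at least $n$.
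And a complex $V$ of type $n$ admits, after enough suspensions, a map $\Sigma^dV\to V$ with $d>0$ whose cofiber has type $n+1$.

\begin{thm}[Chromatic tower]
\label{thm:chromatic}
Let $V=\Sigma V'$, where $V'$ has type $n$ at $p$.
In any topos, $\cH_{p,n}=\cH\cap\ac V$ is a congruence of small generation, and its ideal is generated by the objects $V\wedge A$ for $A\in\cI(\cH)$.
It does not depend on $V$, and
\[
\cH\supset\cH_{p,1}\supset\cH_{p,2}\supset\cdots.
\]
\end{thm}
\begin{proof}
If $W$ is lex, so is $V'\wedge W$, by Theorem~\ref{thm:criterion}(c) and Lemma~\ref{lem:null}(c).
Let $\cK$ be the acyclic class generated by the maps $V\wedge W\to B$, for all the lex objects $W\in\cI(\cH)_B$.
By Lemmas~\ref{lem:enough-lex} and~\ref{lem:lex-generators}, it is a congruence whose ideal is generated by $V\wedge\cI(\cH)$.
The functor $V\wedge-$ commutes with the operations (i)--(iii), and $\cI(\cH)$ is generated by a set.
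Hence so is $\cI(\cK)$, and $\cK$ is the class inverted by a localization $q:\cE\to\cF$.
We have $\cK\subset\cH\cap\ac V$ by Lemma~\ref{lem:null}(a).

Since $\cK\subset\cH$, any $\infty$-connected pointed object $Y$ in a slice of $\cF$ is the image of such an object of $\cE$.
So $V'\wedge Y$ is negligible and $V\wedge Y=0$.
Let $X$ be an $\infty$-connected pointed object in a slice of $\cF$.
Since $V$ is finite, $Y=\pmap VX$ is $\infty$-connected.
Its identity is adjoint to a map $0=V\wedge Y\to X$, so $Y=0$ and $X$ is $V$-null.
Now, if $f\in\cH\cap\ac V$, the base change of the cover $qf$ along itself is such an $X$, and it is also $V$-acyclic.
So $qf$ is invertible and $f\in\cK$.

Finally, for any ideal $\cI$, the finite complexes $T$ such that $T\wedge\cI(\cH)\subset\cI$ define a thick subcategory of finite spectra.
The last two claims then follow from the thick subcategory theorem and Theorem~\ref{thm:main}.
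\end{proof}

We say that a congruence $\cK\subset\cH$ has {\em finite height} if, for every prime $p$, it contains $\cH_{p,n}$ for some $n=n(p)$.
We use the same term for the ideals $\cI\subset\cI(\cH)$ containing some $\cI(\cH_{p,n(p)})$ for every $p$.

\begin{thm}[Localizations of finite height]
\label{thm:finite-height}
Every ideal of finite height is the ideal of a congruence.
A congruence $\cK$ of finite height is determined by $\cJ(\cK)$.
\end{thm}
\begin{proof}
Let $A\in\cI(\cH)$ and let $V$ have type $n$ at $p$.
A shift of $H\FF_p$ is a retract of $H\FF_p\otimes\Si V$, so $H\FF_p\otimes\Si A\in\cJ(\cH_{p,n})$.
Hence $\Omega^2\FF_p[A]\in\cI(\cH_{p,n})$, and the first claim follows from Theorems~\ref{thm:mod-p} and~\ref{thm:main}.

For the second, we prove that $\Si A\in\cJ(\cK)$ implies $A\in\cI(\cK)$.
We can assume that $\cK$ is of small generation, and pass to a slice of the corresponding localization.
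There, $\Si A=0$, and $V\wedge X$ is negligible whenever $X$ is $\infty$-connected and $V$ has type $n(p)$ at $p$.
We must show that $A$ is negligible.

Since $\ZZ[A]=0$, the class $\ac{\Sigma A}$ is a congruence by Theorem~\ref{thm:criterion}.
Let $\cX$ be the class of $\Sigma A$-acyclic pointed objects.
They are $\infty$-connected.
They are killed by $\Si$, by Lemma~\ref{lem:ideal}(b) applied to the kernel of $\Si$.
For a finite complex $V$, the adjoint functors $V\wedge-$ and $\pmap V-$ preserve $\cX$, so one vanishes on $\cX$ if and only if the other does.
Let us then call $V$ {\em invisible}.
Since the objects of $\cX$ are connected, $V$ is invisible if and only if $\Sigma V$ is.

The complexes of type $n(p)$ are invisible.
Suppose that those of type $n+1$ are, with $n\geq1$.
Let $V$ have type $n$, with a map $\Sigma^dV\to V$ as above.
For $X\in\cX$ and $Y=\pmap VX$, the induced map $Y\to\Omega^dY$ has trivial fiber and connected target, so it is invertible.
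Then $Y$ is an infinite loop object, hence a retract of $QY=0$. So $V$ is invisible.

By descending induction, the mod $p$ Moore spaces are invisible, for all $p$.
The cofiber of $S^2\to S^2_\QQ$ is built from them by colimits and extensions, so its smash product with $A$ is negligible.
Moreover, $S^2_\QQ\wedge A=M(0)=0$. Therefore $A$ is negligible.
\end{proof}

\begin{table}[htbp]
\begin{center}
\caption{Summary of the classifications}
\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabularx}{.95\textwidth}{|l|X|l|}
\hline
{\em Congruences} & {\em Classified by} & {\em Theorem}\\
\hline
arbitrary & ideals stable under $\Omega\ZZ[-]$ & \ref{thm:main}\\
\hline
cotopological & ideals in $\cI(\cH)$ stable under all the $\Omega^2\FF_p[-]$ & \ref{thm:mod-p}\\
\hline
of finite height & all ideals of finite height & \ref{thm:finite-height}\\
\hline
rational & all spectral ideals of $\infty$-connective rational spectra & \ref{thm:rational}\\
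\hline
in a nilpotent $\cN$ & all spectral ideals in $\cJ(\cN)$ & \ref{thm:nilpotent}\\
\hline
\end{tabularx}
\end{center}
\end{table}

\subsubsection{Example: the Hilbert cube}

Let $\cE$ be the topos of sheaves on the Hilbert cube $I^\infty$.
We follow \cite[6.5.4.8]{HTT}, with coefficients in $K(n)$.
Let $\omega$ be the sheaf of Borel--Moore homology spectra $U\mapsto\Map(\Gamma_c(U,\mathbb S),K(n))$.
Its global sections are $K(n)$.
It vanishes on the open sets homeomorphic to $I^\infty\times[0,1)$, which form a basis.
So $\omega$ is a non-zero $\infty$-connective $K(n)$-module.
By \eqref{eqn:presentation}, there is an $A\in\cI(\cH)$ with $K(n)\otimes\Si A\neq0$.
If $V$ has type $n$, the functor $K(n)\otimes\Si$ does not kill $V\wedge A\in\cI(\cH_{p,n})$.
But it kills $\cI(\cH_{p,n+1})$.
Thus $\cH_{p,n}\neq\cH_{p,n+1}$ for all $p$ and $n$.

\subsubsection{Example: étale topoi}

Let $X$ be a quasi-compact quasi-separated scheme of finite Krull dimension, whose residue fields have uniformly bounded virtual cohomological dimension (for example, a scheme of finite type over $\ZZ$).
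Its étale topos need not be hypercomplete, but every étale sheaf of $H\ZZ$-modules is~\cite{CM}.
Applying this to the affine schemes étale over $X$, we get $H\ZZ\otimes\Si A=0$ for all $A\in\cI(\cH)$.
So condition (iv) is empty, and the cotopological congruences are in bijection with {\em all} the ideals contained in $\cI(\cH)$.
By Theorem~\ref{thm:criterion}, the nullification at the suspension of any $\infty$-connected pointed sheaf is left-exact.

\subsection{Sharpness of the classification}

\subsubsection{Example: an ideal which is not Dold--Thom}

We show that condition (iv) is not automatic, even for ideals contained in $\cI(\cH)$.
Let $\cE_C$ be the topos of \ref{ex:Young}.
For a finite spectrum $X$, let $\Theta(X)$ be the $E_\infty$-algebra of mod $p$ cochains on the space $\Map(X,H\FF_p)$.
This space has finitely many non-zero homotopy groups, all finite $p$-groups.
By the Künneth formula, $\Theta$ is symmetric monoidal.
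If $X'\to X$ has fiber $F$, then $\Theta$ sends its \v Cech nerve to the bar construction computing $\Theta(X')\otimes_{\Theta(F)}\FF_p$.
This is $\Theta(X)$, since the Eilenberg--Moore spectral sequence converges when the fundamental group of the base acts nilpotently on the homology of the fiber~\cite{Dwyer}.
So $\Theta$ extends to a cocontinuous symmetric monoidal functor on the spectra of $\cE_C$.

By Lemma~\ref{lem:global}, the objects $A\in\cI(\cH)_1$ with $\Theta(\Si A)=0$ define an ideal $\cI$.
It contains $y(S^1)$, since $\Map(S^1,H\FF_p)$ is contractible.
It does not contain $y(S^0)=\Omega y(S^1)$, since $\Map(S^0,H\FF_p)=\ZZ/p$.
But $y(S^1)$ is a loop object, hence a retract of $\Omega\Sigma y(S^1)$.
So a localization which kills $\Sigma y(S^1)$ kills $y(S^1)$ and $y(S^0)$.
Therefore $\cI$ is not the ideal of a congruence.

\subsubsection{Example: two localizations with the same spectra}
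\label{ex:spectra}

We show that $\cJ(\cK)$ does not determine $\cK$ in general.
The idea is that of Neisendorfer's theorem on the connected covers of finite complexes~\cite{Neisendorfer}.

In any topos, let $\cK$ be the acyclic class generated by the maps $\Oi N\to B$, for all the $\infty$-connective $N\in\Sp_B$.
The iterated diagonals of these maps are locally of the same form, so $\cK$ is a congruence.
We have $\cK\subset\cH$ and $\cJ(\cK)=\cJ(\cH)$.
Let $T$ be the space $QS^3$.
By Lemma~\ref{lem:loops}, the underlying space of any 3-connective spectrum is $T$-acyclic.
The same holds in a presheaf topos, where $P_T$ is computed pointwise, and then in any topos.
Hence $\cK\subset\ac T$.

Now let $C$ be the opposite of the category of finite pointed spaces.
We claim that the $\infty$-connected object $y(S^0)$ of $\cE_C$ is not $T$-acyclic, so that $\cK\neq\cH$ in this topos.
Consider the functor from $C$ to $T$-null spaces
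\[
\Theta(X)=P_T\big(\tau_{\geq5}\pmap X{S^3}\big).
\]
The functor $\pmap-{S^3}$ sends a \v Cech nerve in $C$ to the \v Cech nerve $Y_\bullet$ of a pointed map $Y'\to Y$.
Let $Z_\bullet$ be the \v Cech nerve of $\tau_{\geq5}Y'\to\tau_{\geq5}Y$. Its colimit is $\tau_{\geq5}Y$.
Each $Z_k$ is 4-connective and $\tau_{\geq5}Z_k=\tau_{\geq5}Y_k$.
So the fiber of $\tau_{\geq5}Y_k\to Z_k$ is a $K(\pi,3)$, which is $T$-acyclic, and $P_T$ inverts this map.
Therefore $\Theta$ sends \v Cech nerves to colimit diagrams, and it extends to a cocontinuous functor on $\cE_C$.

This extension inverts the projections $T\times U\to U$, since its target is the category of $T$-null spaces.
By Theorem~\ref{thm:ALS}(a), it inverts all of $\ac T$.
By a theorem of McGibbon~\cite{McGibbon}, the space of pointed maps from a simply connected infinite loop space to the profinite completion $\widehat S^3$ is contractible.
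So $\widehat S^3$ is $T$-null.
The map $\tau_{\geq5}S^3\to\widehat S^3$ is non-zero on $\pi_5=\ZZ/2$.
Hence $\Theta(S^0)=P_T\tau_{\geq5}S^3$ is not contractible, which proves the claim.

\end{document}
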